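\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\def\CC{\mathbf{C}}
\def\QQ{\mathbf{Q}}
\def\ZZ{\mathbf{Z}}
\def\HH{\mathbf{H}}
\def\one{\mathbf{1}}
\def\transp{^{\mathsf{T}}}
\def\dR{\mathrm{dR}}
\def\bfomega{\boldsymbol{\omega}}
\def\bfeta{\boldsymbol{\eta}}
\def\bfb{\boldsymbol{b}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{obs}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Zariski-density of higher Ramanujan leaves]{Higher Ramanujan equations:\\ a short proof of the Zariski-density of leaves}
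\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fonseca proved that all leaves of the higher Ramanujan foliation are Zariski-dense in the moduli space $B_g$ of principally polarized abelian varieties with a symplectic-Hodge basis. We give a short proof. A solution of the higher Ramanujan equations depends on a constant of integration in $\Sp_{2g}(\CC)$. The constants for which its graph meets a given non-empty Zariski open set form a non-empty Zariski open set stable under $\Sp_{2g}(\ZZ)$, and hence fill the whole group. Thus the graph of every local solution is Zariski-dense, which contains both Fonseca's theorem and his functional version of Grothendieck's periods conjecture. We also recover his theorems on the distinguished solution $\varphi_g$ and on its values.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

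\subsection{}\label{setting}
Let $(X,\lambda)$ be a principally polarized abelian variety of dimension $g\ge1$. The polarization defines a symplectic form $\langle\ ,\ \rangle$ on $H^1_{\dR}(X)$. A \emph{symplectic-Hodge basis} is a basis $b=(\omega_1,\dots,\omega_g,\eta_1,\dots,\eta_g)$ of this space such that the $\omega_k$ lie in the Hodge subspace $F^1$ and
\[
\langle\omega_k,\omega_l\rangle=\langle\eta_k,\eta_l\rangle=0,\qquad \langle\omega_k,\eta_l\rangle=\delta_{kl}.
\]
The triples $(X,\lambda,b)$ have a fine moduli space $B_g$, smooth and quasi-projective of relative dimension $2g^2+g$ over $\ZZ[1/2]$ (\cite{F1} Theorem 4.1). It carries commuting vector fields $(v_{kl})_{1\le k\le l\le g}$, the \emph{higher Ramanujan vector fields}. If $\nabla$ is the Gauss-Manin connection and $(\omega\ \eta)$ is the universal basis written as a row, they are characterized by
\begin{equation}\label{defv}
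\nabla_{v_{kl}}\omega=\eta\,\mathbf{E}^{kl},\qquad \nabla_{v_{kl}}\eta=0,
\end{equation}
where the matrix $\mathbf{E}^{kl}$ has entries $1$ at $(k,l)$ and $(l,k)$, and $0$ elsewhere (\cite{F1} Proposition 5.7). These fields span the \emph{higher Ramanujan foliation} of $B_g(\CC)$.

By a \emph{local solution} of the higher Ramanujan equations we mean a holomorphic map $u:U\to B_g(\CC)$, defined on a non-empty open subset $U$ of the space $\Sym_g(\CC)$ of symmetric matrices $Z$, such that
\[
\theta_{kl}u=v_{kl}\circ u\quad(1\le k\le l\le g),\qquad\text{where }\ \theta_{kl}=\frac1{2\pi i}\frac{\partial}{\partial Z_{kl}}.
\]
In \cite{F2}, Fonseca constructs a solution $\varphi_g$ on the Siegel upper half-space which generalizes the triple of Eisenstein series $(E_2,E_4,E_6)$, and he relates its values to periods. With a view to extending Nesterenko's method \cite{nesterenko}, he then proves the following theorem, which is our subject.

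\begin{theorem}[\cite{F2} Theorem 7.1]\label{leaves}
All leaves of the higher Ramanujan foliation are Zariski-dense in $B_{g,\CC}$.
\end{theorem}

By a further argument he deduces that the graph of $\varphi_g$ is Zariski-dense (\cite{F2} Corollary 7.2). We shall prove directly that this holds for the graph of every local solution (Theorem \ref{graphs}), which gives both results at once.

\subsection{}
The proof in \cite{F2} (see also \cite{F3} Section 15) studies one leaf at a time. The leaf is parametrized by twisting $\varphi_g$ with a function taking values in the Siegel parabolic subgroup. One computes how the twist changes under $\Sp_{2g}(\ZZ)$, shows that the resulting matrices are Zariski-dense in the parabolic subgroup, and concludes with a fibration lemma over the coarse moduli space of abelian varieties.

We let the solution vary instead. Each local solution is, locally, one of a family $u_s$ indexed by $s\in\Sp_{2g}(\CC)$, and $u_{\gamma s}=u_s$ for $\gamma\in\Sp_{2g}(\ZZ)$. For a non-empty Zariski open set $W$, consider the condition
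\[
\text{``the graph of $u_s$ meets $W$''.}
\]
That the graph meets $W$ \emph{above a prescribed abelian variety with a prescribed homology basis} is a Zariski open condition on $s$. Any union of open sets is open, so the displayed condition is Zariski open too. It holds for some $s$ and is invariant under a Zariski-dense subgroup, so it holds for all $s$.

This removes the classification of leaves, the parabolic subgroup and the computations with twists, the coarse moduli space, and the fibration lemma (\cite{F2} 7.3, 7.7, 7.10--7.12, 7.14, 7.15), as well as the separate argument for the graph. The preliminaries shrink too. We take periods directly on a covering of $B_g(\CC)$, and so need no analytic moduli functors or descent of complex tori (\cite{F2} Sections 2--3). The construction of $\varphi_g$ (\cite{F2} Theorem 4.2) becomes the case $s=\one_{2g}$. In a last section, which is independent of the density theorem, we also derive the theorem on the values of $\varphi_g$ (\cite{F2} Theorem 5.3).

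No result of \cite{F2} is assumed. Besides \ref{setting}, which is needed to state the theorem, the proof uses elementary complex analysis and the three classical facts on periods listed in \ref{classical}.

\subsection{}
Several ingredients are due to others. The description of $B_g(\CC)$ by period matrices is that of Movasati \cite{movasati} and Fonseca (\cite{F2} Section 6); we only shorten its proof. From Fonseca we also keep the idea of using the density of $\Sp_{2g}(\ZZ)$ above a fixed abelian variety, and the connectedness argument of \cite{F2} Lemma 7.6.

Behind both proofs is the classical principle that large monodromy excludes algebraic relations. Bertrand and Zudilin \cite{BZ} used it, through Picard-Vessiot theory, to obtain an analog for Siegel modular functions of Mahler's theorem \cite{mahler}. For its general form, concerning horizontal leaves of principal connections, see \cite{BCFN} 2.3. We shall not need differential Galois theory.

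\subsection{Terminology and notations}

\subsubsection{}
Complex algebraic varieties are reduced, and are identified with their sets of complex points. Topological terms refer to the analytic topology unless preceded by ``Zariski''. We write $\HH_g=\{\tau\in\Sym_g(\CC)\mid\im\tau>0\}$, and $\mathbf e_1,\dots,\mathbf e_g$ for the standard basis of $\CC^g$.

\subsubsection{}
For $Z\in\Sym_g(\CC)$, put
\[
J=\begin{pmatrix}0&\one_g\\-\one_g&0\end{pmatrix},\qquad
\psi(Z)=\begin{pmatrix}\one_g&Z\\0&\one_g\end{pmatrix},\qquad
N_{kl}=\frac1{2\pi i}\begin{pmatrix}0&\mathbf E^{kl}\\0&0\end{pmatrix}.
\]
Let $G=\Sp_{2g}(\CC)$ be the group of the form $[x,y]=x\transp Jy$ on $\CC^{2g}$, and let $\Gamma=\Sp_{2g}(\ZZ)$. We have $\dim G=2g^2+g$ and $\psi(Z)\in G$.

\subsubsection{}
For a square matrix $Z$ of order $g$, let $L_Z\subset\CC^{2g}$ be the span of the columns of $\binom{Z}{\one_g}$. This subspace determines $Z$, and it is isotropic if and only if $Z$ is symmetric. For $s\in G$, the last $g$ columns of $s$ span $sL_0$. We set
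\[
\Omega_\tau=\{s\in G\mid sL_0=L_\tau\},\qquad \Omega=\bigsqcup_{\tau\in\HH_g}\Omega_\tau .
\]
Write $s=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$. Then $\Omega_\tau$ is the subvariety $B=\tau D$ of $G$, and $\Omega$ is the open subset of $G$ where $D$ is invertible and $\im(BD^{-1})>0$.

\section{Period matrices and the uniformization of $B_g(\CC)$}

All that the density proof needs to know about $B_g$ is gathered in the next statement.

\begin{prop}[cf. \cite{F2} Section 6]\label{unif}
The set $\Omega$ is stable under left multiplication by $\Gamma$, and there is a surjective local biholomorphism $\rho:\Omega\to B_g(\CC)$ such that:
\begin{enumerate}
\item the fibers of $\rho$ are the orbits of $\Gamma$;
\item for each $\tau\in\HH_g$, the restriction of $\rho$ to $\Omega_\tau$ is a morphism of algebraic varieties;
\item the pullback of $v_{kl}$ by $\rho$ is the vector field $s\mapsto sN_{kl}$.
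\end{enumerate}
\end{prop}

\subsection{Classical facts on periods}\label{classical}

Let $(X,\lambda)$ be a principally polarized complex abelian variety of dimension $g$. A \emph{marking} is a basis $\beta=(\gamma_1,\dots,\gamma_g,\delta_1,\dots,\delta_g)$ of $H_1(X,\ZZ)$ which is symplectic for the Riemann form. It gives a linear isomorphism
\[
\per:H^1_{\dR}(X)\longrightarrow\CC^{2g},\qquad
\alpha\longmapsto\Bigl(\int_{\delta_1}\alpha,\dots,\int_{\delta_g}\alpha,\int_{\gamma_1}\alpha,\dots,\int_{\gamma_g}\alpha\Bigr)\transp .
\]
For $\tau\in\HH_g$, let $X_\tau=\CC^g/(\ZZ^g+\tau\ZZ^g)$. We give it the polarization $\lambda_\tau$ with Riemann form $\im(\bar z\transp(\im\tau)^{-1}w)$, and the marking $\beta_\tau$ with $\gamma_k=\mathbf e_k$ and $\delta_k=\tau\mathbf e_k$. Here $\per(dz_k)=\binom{\tau\mathbf e_k}{\mathbf e_k}$, so that $\per(F^1)=L_\tau$.

We use the following facts.
\begin{itemize}
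\item[(a)] Every marked $(X,\lambda,\beta)$ is isomorphic to some $(X_\tau,\lambda_\tau,\beta_\tau)$ (\cite{BL} 8.1).
\item[(b)] The bilinear relations hold: $[\per\alpha,\per\alpha']=2\pi i\,\langle\alpha',\alpha\rangle$. This is the comparison between the Betti and de Rham first Chern classes of the polarization (\cite{hodge2} 2.2.5); our signs are those of \cite{F1,F2}.
\item[(c)] In a holomorphic family, let $\alpha$ be a holomorphic section of $H^1_{\dR}$ and $\gamma$ a locally constant homology class. Then $\int_\gamma\alpha$ is holomorphic, and $v\int_\gamma\alpha=\int_\gamma\nabla_v\alpha$ for every holomorphic vector field $v$ on the base (\cite{deligne} I.2.28 and II.7).
\end{itemize}

For any $2g$-tuple $b=(\omega_1,\dots,\omega_g,\eta_1,\dots,\eta_g)$ in $H^1_{\dR}(X)$, define a square matrix by its columns:
\[
\Pi(b,\beta)=\Bigl(\per\eta_1\ \cdots\ \per\eta_g\ \ \frac{\per\omega_1}{2\pi i}\ \cdots\ \frac{\per\omega_g}{2\pi i}\Bigr).
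\]
By (b), the tuple $b$ is a symplectic basis exactly when $\Pi(b,\beta)\in G$. Since $\per(F^1)=L_\tau$ on $X_\tau$, we get a bijection
\begin{equation}\label{fiber}
\{\text{symplectic-Hodge bases of }(X_\tau,\lambda_\tau)\}\xrightarrow{\ \sim\ }\Omega_\tau,\qquad b\longmapsto\Pi(b,\beta_\tau).
\end{equation}

\subsection{Proof of Proposition \ref{unif}}

The markings of the fibers of the universal abelian scheme form a covering space $p:\widetilde B\to B_g(\CC)$. An automorphism of a triple $(X,\lambda,b)$ acts trivially on $H^1_{\dR}(X)$, hence on markings. So the points of $\widetilde B$ are the isomorphism classes of quadruples $(X,\lambda,b,\beta)$.

By (a) and \eqref{fiber}, the map $\Pi:\widetilde B\to\Omega$ is a bijection, and by (c) it is holomorphic. Both manifolds have dimension $2g^2+g$, and a holomorphic bijection between manifolds of equal dimension is biholomorphic (\cite{GH} p.~19). We put $\rho=p\circ\Pi^{-1}$, so that
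\[
\rho(\Pi(b,\beta))=[(X,\lambda,b)].
\]

Changing the marking multiplies $\per$, and thus $\Pi$, on the left by an element of $\Gamma$, and every element of $\Gamma$ occurs. This gives the stability of $\Omega$ and (1).

The inverse of \eqref{fiber} is linear in the entries of the matrix. It is therefore an algebraic symplectic-Hodge basis of the constant abelian scheme $X_\tau\times\Omega_\tau$ over $\Omega_\tau$. Its classifying morphism is $\rho|_{\Omega_\tau}$, which gives (2).

Finally, integrating \eqref{defv} over the cycles of $\beta$ and using (c), we find $v_{kl}\Pi=\Pi N_{kl}$ on $\widetilde B$. This is (3). \qed

\section{The solutions of the higher Ramanujan equations}

For $s\in G$, we define an open set and a holomorphic map on it by
\[
D_s=\{Z\in\Sym_g(\CC)\mid s\psi(Z)\in\Omega\},\qquad u_s(Z)=\rho(s\psi(Z)).
\]
By Proposition \ref{unif} (1),
\begin{equation}\label{invariance}
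D_{\gamma s}=D_s\quad\text{and}\quad u_{\gamma s}=u_s\qquad(\gamma\in\Gamma).
\end{equation}
Moreover, the graphs of the $u_s$ cover $\Sym_g(\CC)\times B_g(\CC)$: the point $(Z,\rho(t))$ is on the graph of $u_s$ for $s=t\psi(-Z)$.

\begin{prop}\label{solutions}
Each $u_s$ satisfies the higher Ramanujan equations. Conversely, near any point of its domain, a local solution agrees with some $u_s$.
\end{prop}

\begin{proof}
Locally, a holomorphic map $u$ to $B_g(\CC)$ can be written $\rho\circ h$ with $h$ holomorphic. By Proposition \ref{unif} (3), it is a solution if and only if $\theta_{kl}h=hN_{kl}$ for all $k\le l$. As
\[
\theta_{kl}\bigl(h(Z)\psi(-Z)\bigr)=(\theta_{kl}h-hN_{kl})\,\psi(-Z),
\]
this means that $h(Z)\psi(-Z)$ is locally a constant $s\in G$.
\end{proof}

\begin{coro}[\cite{F2} Theorem 4.2]\label{phi}
On the family $(X_\tau)_{\tau\in\HH_g}$, let $\bfomega_k=2\pi i\,dz_k$ and $\bfeta_k=\nabla_{\theta_{kk}}\bfomega_k$. At each $\tau$, these classes form a symplectic-Hodge basis $\bfb_\tau$. The map $\varphi_g:\tau\mapsto[(X_\tau,\lambda_\tau,\bfb_\tau)]$ is a holomorphic solution of the higher Ramanujan equations, namely $u_{\one_{2g}}$.
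\end{coro}

\begin{proof}
We have $\per\bfomega_k=2\pi i\binom{\tau\mathbf e_k}{\mathbf e_k}$, hence $\per\bfeta_k=\binom{\mathbf e_k}{0}$ by (c). Thus $\Pi(\bfb_\tau,\beta_\tau)=\psi(\tau)\in\Omega_\tau$. By \eqref{fiber}, $\bfb_\tau$ is a symplectic-Hodge basis, and $\varphi_g(\tau)=\rho(\psi(\tau))$.
\end{proof}

\section{Zariski-density of graphs and of leaves}

We now prove the following form of the density theorem.

\begin{theorem}\label{graphs}
The graph of any local solution of the higher Ramanujan equations is Zariski-dense in $\Sym_g(\CC)\times B_g(\CC)$.
\end{theorem}

\subsection{Auxiliary results}

We first find where $Z\mapsto s\psi(Z)$ meets a given $\Omega_\tau$. For $s\in G$ and $\tau\in\HH_g$, write
\[
s^{-1}\binom{\tau}{\one_g}=\binom{P(s,\tau)}{Q(s,\tau)}.
\]
The square matrices $P$ and $Q$ are polynomial in $s$ and $\tau$. Where $Q$ is invertible, put $z(s,\tau)=PQ^{-1}$; this matrix is symmetric because $s^{-1}L_\tau$ is isotropic. Since $\psi(Z)L_0=L_Z$, we have
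\begin{equation}\label{meet}
s\psi(Z)\in\Omega_\tau\iff L_Z=s^{-1}L_\tau\iff \det Q(s,\tau)\neq0\ \text{ and }\ Z=z(s,\tau).
\end{equation}

The other ingredient is a well-known case of Borel's density theorem. We include an elementary proof.\footnote{The argument given for \cite{F2} Lemma 7.13 requires $\GL_g(\ZZ)$ to be Zariski-dense in $\GL_g(\CC)$, whereas it lies in $\det^2=1$. The statement is of course unaffected.}

\begin{lemma}\label{dense}
The subgroup $\Gamma$ is Zariski-dense in $G$.
\end{lemma}

\begin{proof}
For $a\in\CC^{2g}$, let $T_a\in G$ be the transvection $x\mapsto x+[a,x]a$. Every $s\in G$ is a product of such maps, say of $m$ of them (see the remark below). If a regular function $f$ on $G$ vanishes on $\Gamma$, then the polynomial $(a_1,\dots,a_m)\mapsto f(T_{a_1}\cdots T_{a_m})$ vanishes at all integer points. It is therefore zero, and $f(s)=0$.
\end{proof}

\begin{obs}
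Generation by transvections is textbook linear algebra (\cite{artin} III.5); here is the argument. We have $T_a^{-1}=T_{ia}$. If $[y,x]\ne0$ and $a=(y-x)/\sqrt{[y,x]}$, then $T_a$ moves $x$ to $y$ and fixes the vectors orthogonal to $y-x$. Let $s\in G$ and $[e,f]=1$. Moving $se$ to $e$ by way of a vector orthogonal to neither, we may assume $se=e$. We then move $sf$ to $f$ by way of $f+ce$, with $c\notin\{0,[sf,f]\}$; both moves fix $e$. Now $s$ fixes $e$ and $f$, and induction applies to their orthogonal complement.
\end{obs}

\subsection{Proof of Theorems \ref{graphs} and \ref{leaves}}

\begin{proof}[Proof of Theorem \ref{graphs}]
Let $W\subset\Sym_g(\CC)\times B_g(\CC)$ be a non-empty Zariski open set, and put
\[
O=\{s\in G\mid\text{the graph of }u_s\text{ meets }W\}.
\]
This set is non-empty, since the graphs cover the whole space. By \eqref{meet},
\[
O=\bigcup_{\tau\in\HH_g}f_\tau^{-1}(W),\qquad\text{where }\ f_\tau(s)=\bigl(z(s,\tau),\ \rho(s\psi(z(s,\tau)))\bigr)
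\]
is defined on the Zariski open subset $\det Q(s,\tau)\ne0$ of $G$. In this formula the argument of $\rho$ stays in $\Omega_\tau$, so $f_\tau$ is a morphism of varieties by Proposition \ref{unif} (2). Hence $O$ is Zariski open. For any $s\in G$, the coset $\Gamma s$ therefore meets $O$ by Lemma \ref{dense}, and then $s\in O$ by \eqref{invariance}. As $W$ was arbitrary, every $u_s$ has a Zariski-dense graph.

Now let $u$ be a local solution, and let $Y$ be the Zariski closure of its graph. By Proposition \ref{solutions}, $u$ agrees with some $u_s$ on a non-empty open set. So the closed analytic subset $\{Z\in D_s\mid (Z,u_s(Z))\in Y\}$ of $D_s$ has an interior point. By \eqref{meet}, $D_s$ is the image of $\{\tau\in\HH_g\mid\det Q(s,\tau)\ne0\}$ under $z(s,\cdot)$. The latter set is the complement of a proper analytic subset in the convex domain $\HH_g$, so it is connected, and so is $D_s$. By the identity theorem, $Y$ contains the graph of $u_s$. Hence $Y$ is the whole space.
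\end{proof}

\begin{proof}[Proof of Theorem \ref{leaves}]
Let $L$ be a leaf. Through any point of $L$ passes some $u_s$. This map is tangent to the foliation and has connected domain, so its image lies in $L$. If $Y\subset B_g(\CC)$ is Zariski closed and contains $L$, then $\Sym_g(\CC)\times Y$ contains the graph of $u_s$. By Theorem \ref{graphs}, $Y=B_g(\CC)$.
\end{proof}

\section{Values of $\varphi_g$ and fields of periods}

The matrix computed in Corollary \ref{phi} also yields the arithmetic meaning of $\varphi_g$. Fix $\tau\in\HH_g$. Let $k\subset\CC$ be the smallest algebraically closed field of definition of $X_\tau$, that is, the algebraic closure of the field of moduli of $(X_\tau,\lambda_\tau)$. Choose a model $X_0$ over $k$, and put $V=H^1_{\dR}(X_0/k)\subset H^1_{\dR}(X_\tau)$. The \emph{field of periods} $\mathcal P$ is generated over $k$ by the coordinates of the vectors in $\per(V)$. Let $K=\QQ(\varphi_g(\tau))\subset\CC$ be the residue field of $\varphi_g(\tau)$ in $B_{g,\QQ}$.

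\begin{theorem}[\cite{F2} Theorem 5.3]
We have $K(2\pi i,\tau)\subset\mathcal P\subset\overline K(2\pi i,\tau)$. In particular, $\mathcal P$ is algebraic over $\QQ(2\pi i,\tau,\varphi_g(\tau))$.
\end{theorem}

\begin{proof}
As $B_g$ is a fine moduli space, a subfield of $\CC$ contains $K$ if and only if $(X_\tau,\lambda_\tau,\bfb_\tau)$ has a model over it. Recall also that abelian varieties over an algebraically closed field acquire no new homomorphisms over an extension. Thus $\lambda_\tau$ descends to $X_0$, and all models of $X_\tau$ over an algebraically closed subfield $F\subset\CC$ give the same $F$-structure $V\otimes_kF$ on $H^1_{\dR}(X_\tau)$.

The map $\per$ identifies $V\otimes_k\mathcal P$ with $\mathcal P^{2g}$. The form $\langle\ ,\ \rangle$ and the subspace $F^1$ are defined over $k$. Hence $2\pi i\in\mathcal P$ by (b), and $L_\tau$ is defined over $\mathcal P$, which means that $\tau$ has entries in $\mathcal P$. The periods of $\bfb_\tau$ lie in $\QQ(2\pi i,\tau)$, so the vectors of $\bfb_\tau$ lie in $V\otimes_k\mathcal P$. Therefore $K\subset\mathcal P$.

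Conversely, $(X_\tau,\lambda_\tau,\bfb_\tau)$ has a model over $\overline K$. So $k\subset\overline K$, and $\bfb_\tau$ is a basis of $V\otimes_k\overline K$. Every period of a class in $V$ is then a $\overline K$-linear combination of periods of $\bfb_\tau$, which gives the second inclusion.
\end{proof}

\end{document}
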